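\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Torsion in Lie nilpotent associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^{(k)}$ be the ideal of the free associative ring $\Z\langle X\rangle$ generated by all commutators of length $k$.
The additive group of $\Z\langle X\rangle/T^{(k)}$ is known to be free for $k\le 3$, and for $k=4$ its torsion subgroup is an elementary abelian $3$-group.
Deryabina and Krasilnikov asked whether the torsion vanishes for $k=5$, and whether it is a non-trivial elementary abelian $3$-group for $k>5$.
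We answer both questions in the negative.
Every odd prime occurs: there is an element of order $p$ whenever $k>2(p-1)^2$.
There is an element of order $3$ for every $k\ge 4$, in particular for $k=5$.
We also prove the conjecture of the same authors on products of two commutators when the lengths have different parities.

The proofs use the filtration by upper Lie powers, products of commutators, free Poisson superalgebras, and the homology of the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}
An associative ring is Lie nilpotent if all its commutators of some length $k$ vanish.
The universal example is $\Z\langle X\rangle/T^{(k)}$.
Over fields, these algebras were studied in PI-theory by Latyshev~\cite{Lat} and Volichenko~\cite{Vol}.
Interest in them was renewed by Feigin and Shoikhet~\cite{FS} and by Etingof, Kim and Ma~\cite{EKM}; see the survey~\cite{AE}.
The torsion of the additive group of $\Z\langle X\rangle/T^{(k)}$ measures how these algebras depend on the characteristic.

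This work has two origins.
The first is Krasilnikov's discovery of $3$-torsion for $k=4$~\cite{Kr} (Theorem~\ref{Tknown}).
The known inclusions between products of commutators hold as soon as $3$ is invertible (Theorem~\ref{TDK}), and computations~\cite{CFZ} suggested that $3$ is the only exceptional prime.
Deryabina and Krasilnikov recorded this as an open problem~\cite{DK19}.
As far as we know, no torsion of order prime to $3$ has been found in these groups before.

The second is the paper of Monteiro Alves and Petrogradsky~\cite{MP} on truncated symmetric Poisson algebras.
They control the lower central series by two means: the filtration by upper Lie powers bounds it from above, and products of commutators in Poisson algebras bound it from below.
We apply the same pair of bounds to the free ring, after adjoining a Clifford generator.
We show that the two bounds agree rationally, up to additional commutator factors, and that they disagree at every odd prime.
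\medskip

Section~\ref{SPoisson} introduces the Poisson algebras we need, and Section~\ref{Sknown} reviews earlier results.
The main results are stated in Section~\ref{Smain} (Theorems~\ref{Tp}, \ref{T3} and~\ref{Tprod}).
The two bounds are established in Sections~\ref{SCliff} and~\ref{Scomm}.
In Sections~\ref{Ssymb} and~\ref{Scomplex} we study leading terms in a free Poisson superalgebra.
Sections~\ref{Sp} and~\ref{S3} complete the proofs.
\medskip

Throughout, $X$ is a countably infinite set of variables and $A=\Z\langle X\rangle$ is the free unital ring.
For a commutative ring $K$ we write $A_K=K\langle X\rangle$, and $T_K^{(k)}$ for the corresponding ideal.
Commutators are left-normed, and in a superalgebra they are supercommutators.
The Grassmann algebra of countable rank is $E=E_0\oplus E_1$.
A variable is {\it new} if it does not occur in the expressions under discussion.

\section{Poisson algebras and upper Lie powers}\label{SPoisson}
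\subsection{Upper Lie powers}
Let $B$ be a free associative superalgebra over $K$.
A {\it Lie monomial} is an iterated commutator of generators.
Let $B^{(w)}$ be the span of all products of Lie monomials having at least $w$ brackets in total.
These ideals are the {\it upper Lie powers} of $B$, numbered as in~\cite{MP}; see also~\cite{Kap}.
They are invariant under endomorphisms and derivations, and
$$
B^{(w)}B^{(w')}\subseteq B^{(w+w')},\qquad [B^{(w)},B^{(w')}]\subseteq B^{(w+w'+1)}.
$$
By the PBW theorem, $\gr B=\bigoplus_w B^{(w)}/B^{(w+1)}$ is the free Poisson superalgebra on the same generators, graded by the number of brackets.
Its homogeneous components are free $K$-modules.
Odd generators will always occur with degree at most one, so the sign rule reduces these facts to the usual ones.

\begin{Lemma}\label{Llead}
Let $f\in T^{(k)}$. Then $f\in A^{(k-1)}$, and the class of $f$ in $A^{(k-1)}/A^{(k)}$ vanishes on every Poisson algebra satisfying $\{x_1,\dots,x_k\}\equiv0$.
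\end{Lemma}
\begin{proof}
For words $w,w',w_j$, the class of $w[w_1,\dots,w_k]w'$ is $ww'\{w_1,\dots,w_k\}$.
\end{proof}

\subsection{Examples in characteristic three}
\

\noindent{\bf Example 1.}
Let $Q$ be the free supercommutative $\F_3$-algebra on an even element $z$ and odd elements $\xi,t$. Put
$$
\{\xi,\xi\}=z,\qquad \{z,\xi\}=t,\qquad \{z,z\}=0,\qquad \{t,Q\}=0.
$$
The only non-trivial instance of the Jacobi identity on the generators is $3t=0$.
Hence $Q$ satisfies the multilinear identities of a Poisson superalgebra.
Its Grassmann envelope $G(Q)=E_0\otimes Q_0\oplus E_1\otimes Q_1$ is a Poisson algebra.
\medskip

\noindent{\bf Example 2.}
For $a\ge1$, let $C_a=\F_3[\alpha,\beta,\varepsilon]/(\varepsilon^a)$, where $\{\alpha,\beta\}=\varepsilon\alpha$ and $\varepsilon$ is central.
Then $R_a=G(Q)\otimes C_a$ is a Poisson algebra with the bracket
\begin{equation}\label{tensor}
\{q\otimes c,q'\otimes c'\}=\{q,q'\}\otimes cc'+qq'\otimes\{c,c'\}.
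\end{equation}

\section{Identities and additive groups of Lie nilpotent rings}\label{Sknown}
We collect here the results that we use, and the questions that motivate the paper.

\subsection{Products of commutators}
The first claim below was proved with the coefficient $6$ by Sharma and Srivastava~\cite{SS}; see also~\cite{BJ}.
Poisson versions of both claims, in characteristic other than $2$ and $3$, are in~\cite[Section~8]{MP}.

\begin{Th}[\cite{DK19}]\label{TDK}
The following inclusions hold in $A$.
\begin{enumerate}
\item $3\,T^{(m)}T^{(n)}\subseteq T^{(m+n-1)}$ if $m$ or $n$ is odd;
\item $3\,[T^{(k)},A,A]\subseteq T^{(k+2)}$ for all $k\ge1$.
\end{enumerate}
\end{Th}

\begin{Th}[\cite{KR}]\label{TE}
Over $\Q$, the ideal of identities of $E$ is $T_\Q^{(3)}$.
\end{Th}

\subsection{Torsion}
The additive group of $A/T^{(k)}$ has been described only for $k\le4$.

\begin{Th}[\cite{BEJKL,Kr,DK15}]\label{Tknown}
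The additive group of $A/T^{(k)}$ is free for $k=2,3$.
For $k=4$ it is the direct sum of a free abelian group and a non-trivial elementary abelian $3$-group.
\end{Th}

The following problem and conjecture are posed in~\cite[Section~1]{DK19}.

\subsection*{Problem}
Is the torsion subgroup of $A/T^{(k)}$ trivial for $k=5$, and a non-trivial elementary abelian $3$-group for $k>5$?

\subsection*{Conjecture}
Let $m,n>1$, let one of them be odd, and let $(m,n)\ne(3,3)$.
Then $[x_1,\dots,x_m][y_1,\dots,y_n]\notin T^{(m+n-1)}$.
\medskip

The case $(3,2)$ of the conjecture is Krasilnikov's theorem~\cite{Kr}.

\section{Main results: torsion of $\Z\langle X\rangle/T^{(k)}$}\label{Smain}
\subsection{Torsion of odd prime order}
Our principal result answers the second question of the Problem.

\begin{Th}\label{Tp}
Let $p$ be an odd prime and $k>2(p-1)^2$.
Then the additive group of $\Z\langle X\rangle/T^{(k)}$ contains an element of order $p$.
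It can be chosen of degree $p$ in one variable and of degree one in the others.
\end{Th}

For example, there is $5$-torsion for all $k\ge33$.
The components of $A/T^{(k)}$ of given multidegree are finitely generated abelian groups, so we obtain the following.

\begin{Corr}
Let $p$ be an odd prime and $k>2(p-1)^2$.
For all sufficiently large ranks, the relatively free algebras with the identity $[x_1,\dots,x_k]\equiv0$ over $\F_p$ and over $\Q$ have different Hilbert series.
\end{Corr}

\subsection{Torsion of order three}
The next theorem answers the first question of the Problem.

\begin{Th}\label{T3}
For every $k\ge4$, the additive group of $\Z\langle X\rangle/T^{(k)}$ contains a multilinear element of order $3$.
For $k=5$ there is such an element of degree $7$.
\end{Th}

We also prove the Conjecture for lengths of different parities.

\begin{Th}\label{Tprod}
Let $m\ge3$ be odd and $n\ge2$ even.
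Then $[x_1,\dots,x_m][y_1,\dots,y_n]$ has order $3$ modulo $T^{(m+n-1)}$.
\end{Th}

We do not decide whether $2$-torsion or elements of order $p^2$ occur.
We also leave open the Conjecture when both lengths are odd.

\subsection*{Remark}
Several of our tools are borrowed.
The substitution $v\mapsto v+\bar vu$ of Section~\ref{SCliff} is a form of the Fedosov product, used in~\cite{CQ,FS}.
Test algebras built from Grassmann algebras appear in~\cite{DK17,GP}.
The $p$th tensor power in Sections~\ref{Scomplex} and~\ref{Sp} follows Steenrod's construction of reduced powers~\cite{St}.
The way we detect the resulting class is modelled on theorems of Borsuk--Ulam type, such as~\cite{Dold}.

\section{A Clifford extension of the free algebra}\label{SCliff}
In this section we construct ideals $J_a$ that contain $T^{(2a+1)}$.
Until the end of Section~\ref{Sp}, $p$ is an odd prime and $K$ is $\Z_{(p)}$ or $\Q$.

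Let $B$ be the free associative $K$-superalgebra generated by even letters $v\in X$, odd letters $\bar v$ for $v\in X$, and one more even letter $h$.
Adjoin an odd element $u$ with $u^2=1$ and $ub=(-1)^{|b|}bu$ for $b\in B$. Put
$$
N=B\oplus Bu,\qquad F^w=B^{(w)}\oplus B^{(w)}u .
$$
Let $N^r$ be the component of degree $r$ in $h$.
We call an element of $N$ {\it multilinear} if it has degree one in each pair $\{v,\bar v\}$ that occurs in it; the degree in $h$ is arbitrary.
For even elements $b=b_0+b_1u$ and $c=c_0+c_1u$ we have
\begin{equation}\label{prod}
\begin{split}
bc&=b_0c_0-b_1c_1+(b_0c_1+b_1c_0)u,\\
[b,c]&=[b_0,c_0]-(b_1c_1-c_1b_1)+([b_0,c_1]+[b_1,c_0])u .
\end{split}
\end{equation}
Define a homomorphism $\iota:A_K\to N^0$ by $\iota(v)=v+\bar vu$, and put
$$
J_a=\iota^{-1}(F^a),\qquad a\ge0 .
$$

\begin{Lemma}\label{LJ}
The ideals $J_a$ have the following properties.
\begin{enumerate}
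\item They are invariant under endomorphisms of $A_K$, and $J_aJ_b\subseteq J_{a+b}$.
\item $T_K^{(2a+1)}\subseteq J_a$.
\item Multilinear elements of $J_1$ are identities of $E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Consider an endomorphism $v\mapsto g_v$, and write $\iota(g_v)=b_v+c_vu$.
It is induced by the endomorphism $v\mapsto b_v$, $\bar v\mapsto c_v$ of $B$, which preserves the upper Lie powers.
The inclusion for products is clear.

By~\eqref{prod}, commutation with an even element sends the even part of $F^w$ into $B^{(w)}+B^{(w+1)}u$.
It sends the even part of the latter module into $F^{w+1}$.
The second claim follows.

Modulo $F^1$, the letters $v$ are central and the elements $\bar vu$ anticommute.
So the homogeneous components of the condition $\iota(f)\in F^1$ say that $f$ vanishes on all choices of even and odd elements of $E$.
\end{proof}

Let $g$ be multilinear in $v_1,\dots,v_n,r$.
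Keep only the words of $g$ in which $v_l$ stands to the left of $r$, and erase $r$ from them.
Denote the result by $g_l$.

\begin{Lemma}\label{Lextract}
We have $g=r\cdot g|_{r=1}+\sum_l g_l|_{v_l\mapsto[v_l,r]}$.
If $g\in J_{a+1}$, then all $g_l\in J_a$.
\end{Lemma}
\begin{proof}
The formula follows from $wr=rw+[w,r]$ for words $w$.

Apply the same operation to the part of $\iota(g)$ that does not involve $\bar r$, treating $\bar v_l$ like $v_l$.
The result is $\iota(g_l)$.
So it suffices to check that the operation maps $B^{(a+1)}$ into $B^{(a)}$.
Take a product of Lie monomials.
If the two letters lie in different factors, the result is zero or is obtained by setting $r=1$, and no bracket is lost.
Otherwise there is a unique bracket $\pm[c,c']$ with $v_l$ or $\bar v_l$ in $c$ and $r$ in $c'$.
This bracket is replaced by $\pm c$ if $c'=r$, and by zero if $c'\ne r$.
At most one bracket is lost.
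\end{proof}

Let $d_0$ be the odd derivation of $N$ given by
$$
d_0v=\tfrac12(h\bar v+\bar vh),\qquad d_0\bar v=\tfrac12[v,h],\qquad d_0h=d_0u=0,
$$
and put $d=d_0+\frac12\ad(hu)$.

\begin{Lemma}\label{Ld}
We have $dN^r\subseteq N^{r+1}$, $dF^w\subseteq F^w$, $d^2=0$, and $d\circ\iota=0$.
\end{Lemma}
\begin{proof}
For $b\in B$ we have $[hu,b]=(-1)^{|b|}[h,b]u$. Hence $du=h$, $dh=0$, and
$$
dv=\tfrac12(h\bar v+\bar vh)+\tfrac12[h,v]u,\qquad d\bar v=\tfrac12[v,h]-\tfrac12[h,\bar v]u .
$$
Therefore $d\iota(v)=dv+(d\bar v)u-\bar vh=0$.
Since $2\bar v=\iota(v)u-u\iota(v)$, the elements $\iota(v),u,h$ generate $N$.
The derivation $d^2$ kills them, so $d^2=0$.
Both $d_0$ and $\ad(hu)$ preserve $F^w$ and raise the degree in $h$ by one.
\end{proof}

\section{Products of commutators over the rationals}\label{Scomm}
We now prove a partial converse to Claim~2 of Lemma~\ref{LJ}.
In this section $K=\Q$.

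\begin{Lemma}\label{Lsubst}
Let $g\in T_\Q^{(2a+1)}$ be linear in a variable $v$, and let $c\in T_\Q^{(3)}$.
Then $g|_{v\mapsto c}\in T_\Q^{(2a+3)}$.
\end{Lemma}
\begin{proof}
We may assume that $g=w[w_1,\dots,w_{2a+1}]w'$, where $v$ occurs in exactly one of the words.
After the substitution, that word becomes an element of $T_\Q^{(3)}$.
If it is $w$ or $w'$, use Claim~1 of Theorem~\ref{TDK}.
Otherwise, move it to the first place of the commutator by the Jacobi identity, and apply Claim~2 of that theorem $a$ times.
\end{proof}

\begin{Pro}\label{Psat}
Let $a\ge1$ and let $f\in J_a$ be multilinear.
Let $\omega$ be a product of $a-1$ commutators $[s,s']$ of distinct new variables.
Then $f\omega\in T_\Q^{(2a+1)}$.
\end{Pro}
\begin{proof}
The case $a=1$ follows from Lemma~\ref{LJ} and Theorem~\ref{TE}.
Assume the statement for $a$, and let $\omega$ have $a-1$ factors.
Write $\equiv$ for congruence modulo $T_\Q^{(2a+3)}$.

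Let $g=g(r)\in J_{a+1}$ be multilinear, with $g(1)=0$.
By Lemma~\ref{Lextract} and the inductive assumption, $g$ is a sum of elements $g_l|_{v_l\mapsto[v_l,r]}$ with $g_l\omega\in T_\Q^{(2a+1)}$.
If $c$ is a sum of commutators, then $[v_l,c]\in T_\Q^{(3)}$.
So Lemma~\ref{Lsubst} gives
\begin{equation}\label{gc}
g(c)\,\omega\equiv0,\qquad c\in[A_\Q,A_\Q].
\end{equation}

Now let $f\in J_{a+1}$ be multilinear.
By the standard reduction to proper polynomials~\cite[Section~4.3]{Dr}, we may assume that $f$ vanishes when any variable is set to $1$.
Choose a variable $r$ of $f$, write $f=f(r)$, and take new variables $s,t$.
The polynomial $f(rs)-f(r)s-rf(s)$ belongs to $J_{a+1}$ and vanishes at $s=1$.
Applying~\eqref{gc} to it and to $f$, we get
$$
f(r[s,t])\,\omega\equiv f(r)[s,t]\,\omega .
$$
The element $r[s,t]+s[r,t]=[rs,t]+[s,[r,t]]$ is a sum of commutators.
Using~\eqref{gc} once more, we obtain
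$$
\big(f(r)[s,t]+f(s)[r,t]\big)\omega\equiv0 .
$$

Since $r$ was arbitrary, $f[s,t]\omega$ is skew-symmetric modulo $T_\Q^{(2a+3)}$ in $s$, $t$ and all variables of $f$.
Hence it is congruent to $f'\omega$, where $f'$ is the average of the signed permutations of $f[s,t]$.
The polynomial $f'$ is a multiple of the standard polynomial and belongs to $J_1$.
The standard polynomial does not vanish on the generators of $E$, so $f'=0$.
\end{proof}

\section{Symbols in the free Poisson superalgebra}\label{Ssymb}
The aim of this section is to produce many leading terms of elements of $J_w$.

Let $P=\gr B=\bigoplus_w P_w$.
We identify $\gr N=\bigoplus_w F^w/F^{w+1}$ with $P\oplus Pu$, and give this module the supercommutative product in which $u^2=0$.
Define odd Poisson derivations $\partial$ and $\delta$ of $P$ by
$$
\partial v=\bar v,\qquad \delta v=h\bar v,\qquad \partial\bar v=\partial h=\delta\bar v=\delta h=0 .
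$$
Then $\partial^2=0$ and $\partial\delta=-\delta\partial$.
By the formulas in the proof of Lemma~\ref{Ld}, the differential $d$ induces $\delta+h\,\partial/\partial u$ on $\gr N$.
Put
$$
\Delta=\delta-h\partial,\qquad \hat q=q-u\,\partial q\quad(q\in P).
$$
Direct substitution gives
\begin{equation}\label{hat}
\widehat{qq'}=\hat q\,\hat q',\qquad d\hat q=\widehat{\Delta q}.
\end{equation}
In particular, $\Delta^2=0$.
Note that $\Delta$ is a derivation of the commutative product and kills all letters.

Let $q\in P_w$ be multilinear and free of $h$.
We call $q$ a {\it symbol} if it is even and $\hat q=q+(\partial q)u$ is the class of $\iota(f)$ in $F^w/F^{w+1}$ for some multilinear $f\in J_w$.
We call $q$ a {\it stable symbol} if $q\bar s_1\cdots\bar s_j$ is a symbol for some new variables $s_1,\dots,s_j$.
By Lemma~\ref{Ld} and~\eqref{hat}, stable symbols are killed by $\Delta$.
Every letter $v$ is a symbol.
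Below, factors of a product or a bracket always involve disjoint sets of variables.

\begin{Lemma}\label{Lsymb}
Let $q$ and $q'$ be symbols.
\begin{enumerate}
\item $qq'$ and $\partial q\,\partial q'$ are symbols.
\item If $\partial q=\partial q'=0$, then $\{q,q'\}$ is a symbol.
\item The substitution $\epsilon_v$ given by $v\mapsto1$, $\bar v\mapsto0$ takes $q$ to a symbol.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $q,q'$ come from $f\in J_w$ and $f'\in J_{w'}$, and put $b=\iota(f)$, $c=\iota(f')$.
By~\eqref{prod}, the symbols of $\frac12(ff'+f'f)$ and $[f,f']$ in $P_{w+w'}$ are $qq'$ and $-2\,\partial q\,\partial q'$.
If $\partial q=\partial q'=0$, then $b_1\in B^{(w+1)}$ and $c_1\in B^{(w'+1)}$.
Hence $[b,c]\equiv[b_0,c_0]$ modulo $F^{w+w'+2}$.
For the last claim take $f|_{v=1}$.
\end{proof}

Thus $\bar s\bar s'$ is a symbol.
It follows that products of stable symbols are stable symbols.
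So are linear combinations of stable symbols with the same variables, number of brackets and parity.

For a multilinear $q$, let $\pr q$ be obtained by discarding all monomials in which an unbarred variable is a separate factor.
Equivalently, $\pr=\prod_v(1-v\epsilon_v)$, where $v$ runs over the variables of $q$.

\begin{Pro}\label{Pstable}
Let $t$ be a multilinear Poisson monomial in elements of the form $\bar v$ and $\partial(vv')=\bar vv'+\bar v'v$.
Then $\pr t$ is a stable symbol.
\end{Pro}
\begin{proof}
Let $\mathcal C$ and $\mathcal C^+$ be the sets of symbols and of stable symbols, respectively, that are killed by $\partial$.
If $q$ is a symbol, then so is $\partial q\,\bar s=\partial q\,\partial s$.
Hence $\mathcal C^+$ contains $\bar v$ and $\partial(vv')$.
Let us show that $\mathcal C^+$ is closed under the bracket.

Suppose that $q\in\mathcal C^+$ satisfies $\{q,\mathcal C\}\subseteq\mathcal C^+$. We claim that $\{q,\mathcal C^+\}\subseteq\mathcal C^+$.
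For a derivation $\mathsf D$ of a commutative algebra one has
$$
2\,\mathsf D(a)bc=\mathsf D(ab)c+\mathsf D(ac)b-\mathsf D(bc)a .
$$
Apply this identity, with the sign rule, to $\mathsf D=\{q,\cdot\}$ and three new barred letters.
It shows that $\{q,\bar s\}\in\mathcal C^+$.
Hence $\{q,\omega\}\in\mathcal C^+$ for every product $\omega$ of new barred letters.
If $q'\omega\in\mathcal C$, then
$$
\{q,q'\}\,\omega=\{q,q'\omega\}\pm q'\{q,\omega\}\in\mathcal C^+,
$$
so $\{q,q'\}\in\mathcal C^+$. This proves the claim.

By Lemma~\ref{Lsymb}, the claim applies to all $q\in\mathcal C$.
By skew-symmetry, it then applies to all $q\in\mathcal C^+$.
Therefore $t$ is a stable symbol.
Finally, the operators $v\epsilon_v$ preserve stable symbols by Lemma~\ref{Lsymb}.
\end{proof}

\section{A complex of symbols}\label{Scomplex}
Here we construct a complex that becomes acyclic after multiplication by new barred letters.
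From now on,
$$
K=\Z_{(p)},\qquad i=p-2,\qquad m=ip=(p-1)^2-1 .
$$

Call a Lie monomial {\it long} if it has length at least two.
Let $\Lambda\subseteq P$ be the subalgebra generated by the barred letters.
Let $Y\subseteq P_i$ be the span of the products of long Lie monomials; the letter $h$ is allowed in them.

If a product is substituted for one letter of a long Lie monomial $c$, the Leibniz rule gives, up to the sign rule,
\begin{equation}\label{leib}
c(ab)=a\,c(b)+b\,c(a)+\sum c'(a)\,c''(b),
\end{equation}
where all $c',c''$ are long.
Apply this to $\delta c$, in which the letters $v$ are replaced one at a time by $h\bar v$.
The terms with a separate factor $h$ add up to $h\,\partial c$.
Hence $\Delta$ preserves $\Lambda Y=\Lambda\otimes Y$, and there
$$
\Delta=\Delta_0+\Delta_1 .
$$
The operator $\Delta_0$ replaces a letter $v$ by $h$ and puts $\bar v$ into the coefficient ring $\Lambda$.
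It preserves the number of long factors, while $\Delta_1$ raises this number by one.

Let $D=\Lambda\otimes Y^{\otimes p}$ be the $p$th tensor power of the complex $\Lambda\otimes Y$ over $\Lambda$, graded by the degree in $h$.
We consider only multilinear elements of $D$.
A non-zero long Lie monomial contains a letter other than $h$, so $D$ lies in degrees $0,\dots,m$.
Multiplication gives a chain map $\mu:D\to P_m$.

\begin{Pro}\label{Pacyc}
Let $q\in D$ be a multilinear cycle of degree $r$, homogeneous with respect to parity.
\begin{enumerate}
\item If $r>0$, then $q\omega$ is a boundary for some product $\omega$ of new barred letters.
\item If $r=0$, then $\mu(q)$ is a stable symbol.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $q_0$ be the part of $q$ with the least total number of long factors.
Then $\Delta_0q_0=0$.
This number never exceeds $m$, and we use descending induction on it.

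Let $W$ be the span of all letters $v,\bar v,h$.
A monomial of $Y$ has at most $i<p$ factors, each of length at most $i+1<p$.
Hence the Dynkin--Specht--Wever projections and symmetrization are defined over $K$.
They make $D$ a direct summand of a direct sum of modules $\Lambda\otimes W^{\otimes j}$.
This splitting commutes with $\Delta_0$, which acts on each tensor slot by
$$
v\mapsto\bar v\otimes h,\qquad \bar v\mapsto0,\qquad h\mapsto0 .
$$
Here the left factor of $\bar v\otimes h$ belongs to $\Lambda$.
So we first consider a $\Delta_0$-cycle in $\Lambda\otimes W^{\otimes j}$.

Fix a slot and a new variable $s$.
Let $\sigma$ be the $\Lambda$-linear map that replaces $h$ by $s$ in this slot, and kills the tensors having another letter there.
The operator $\pi=\bar s-(\Delta_0\sigma-\sigma\Delta_0)$ affects only this slot and the coefficient. It acts by
$$
h\mapsto0,\qquad v\mapsto\bar s\otimes v+\bar v\otimes s,\qquad \bar v\mapsto\bar s\otimes\bar v .
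$$
On cycles, $\pi$ differs from multiplication by $\bar s$ by a boundary.
In degree $0$ these two operators agree on cycles.
Apply such operators to all slots in turn, with different new variables, and project back to $D$.
We obtain a product $\omega$ of new barred letters with the following properties.

If $r>0$, then $q_0\omega=\Delta_0q_1$, where $q_1$ has as many long factors as $q_0$.
The cycle $q\omega-\Delta q_1$ has more long factors, and the induction applies.

If $r=0$, then $q_0\omega$ is a $\Lambda$-linear combination of tensors $t_1^0\otimes\dots\otimes t_p^0$.
Each $t_l^0$ is a product of long Lie monomials, evaluated $\Lambda$-linearly at elements $1\otimes\bar v$ and $\bar s\otimes v+\bar v\otimes s$.
Let $t_l\in P_i$ be the same Poisson monomial evaluated at the elements $\bar v$ and $\partial(sv)$ of $P$.
By~\eqref{leib}, $\pr t_l$ belongs to $\Lambda Y$ and equals $t_l^0$ plus terms with more long factors.
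By Proposition~\ref{Pstable}, it is a stable symbol, and therefore a cycle.
Subtract from $q\omega$ the corresponding combination of the tensors $\pr t_1\otimes\dots\otimes\pr t_p$.
The image of this combination under $\mu$ is a stable symbol.
The difference is a cycle with more long factors, so the induction applies again.
\end{proof}

\section{Torsion of odd prime order}\label{Sp}
This section contains the proof of Theorem~\ref{Tp}.

Let the symmetric group $G=S_p$ permute variables $x_1,\dots,x_p$, and let $y_1,y_2,\dots$ be further variables.
For a bounded complex $C$ of $KG$-modules, let $\HH_*(G,C)$ be its hyperhomology, with $C^r$ placed in homological degree $-r$.
If $C$ is concentrated in degree $r$, then $\HH_0(G,C)=H_r(G,C^r)$.

The group $H_{2l-1}(S_p,K)$ has order $p$ whenever $l>0$ is divisible by $p-1$.
Indeed, it is the module of coinvariants of $H_{2l-1}(\Z/p,K)=\Z/p$, on which $\F_p^*$ acts through $l$th powers; see~\cite[Chapter~III]{Br}.
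Since $m+1=(p-1)^2$ is divisible by $2(p-1)$, we have
\begin{equation}\label{Hm}
H_m(G,K)\cong\Z/p .
\end{equation}

Let $\bar B$ be the quotient of $B$ by the relations
$$
[y_j,y_{j'}]=[y_j,h]=0,\qquad [\bar y_j,B]=0,
$$
and put $\bar N=\bar B\oplus\bar Bu$.
The ideal of these relations is invariant under $d_0$, so $\bar N$ is a quotient complex of $N$.
Let $\bar F^w$ be the image of $F^w$.

For odd $n$, consider the elements of $\bar N/\bar F^{m+1}$ that are multilinear in the variables $x_1,\dots,x_p,y_1,\dots,y_n$.
Discard the terms of degree greater than $m$ in $h$.
We obtain a complex $C(n)$ of $KG$-modules in degrees $0,\dots,m$.
Denote by $[x,h^j]$ the commutator $[x,h,\dots,h]$ with $j$ letters $h$, and similarly for Poisson brackets.

\begin{Lemma}\label{Lproj}
The modules $C(n)^r$ are projective for $r<m$.
The element $\bar y_1\cdots\bar y_n[x_1,h^i]\cdots[x_p,h^i]$ spans a trivial direct summand of $C(n)^m$, which has a $G$-invariant complement containing all multiples of $u$.
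\end{Lemma}
\begin{proof}
For a monomial $\gamma$ in the commuting letters $y_j,h$, let $[x_l,\gamma]$ and $[\bar x_l,\gamma]$ be the corresponding iterated commutators.
We call them {\it elementary}.
The {\it type} of an elementary commutator consists of $\gamma$ and the presence or absence of the bar.

By Lazard elimination, the elementary commutators generate a free algebra.
The part of $\bar B$ that we consider is the tensor product of this free algebra with the free supercommutative algebra on $\bar y_j,y_j,h$.
We write the latter factor on the left.
Thus each multilinear component of $\bar N$ is a direct sum of blocks.
A block is specified by a left monomial, a power $1$ or $u$, and the types of the $p$ elementary commutators.
It is spanned by the $p!$ products of these commutators.

Let $e$ be the sum of the degrees of the $p$ monomials $\gamma$.
The filtration $\bar F$ is compatible with the decomposition into blocks.
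On a block, it is the filtration by upper Lie powers in the elementary commutators, shifted by $e$.
Indeed, a long Lie monomial in the original letters is a combination of Lie monomials in elementary commutators, with the same total number of brackets.
Moving a letter $y_j$ or $h$ to the left only adds brackets.
In particular, the images of the blocks in $C(n)$ are free $K$-modules.

The group $G$ permutes the blocks.
If the $p$ types are not all equal, the stabilizer of the block has order prime to $p$.
The orbit of such a block gives a projective module.

If all types are equal, then $\gamma=h^j$ by multilinearity, and $e=jp\le r$.
Suppose that $r<m$. Then $j\le i-1$.
A product of Lie monomials in $p$ elementary commutators has at most $p-1$ brackets, and $e+p-1<m$.
So the block meets $\bar F^{m+1}$ trivially, and it is a free $KG$-module.

Finally, take $r=m$ and the block of the element in the statement.
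Here $e=m$, so the block is reduced modulo its first upper Lie power.
The quotient is the trivial module $K$.
\end{proof}

Let $I$ denote the span of all $f-\tau f$, where $\tau\in G$ and $f\in A_K$ is multilinear and involves $x_1,\dots,x_p$.
In the next statement, $\omega$ ranges over products of commutators $[s,s']$ of distinct new variables.

\begin{Pro}\label{Ptors}
For every $a\ge(p-1)^2$ there is a multilinear $f\in A_K$, involving $x_1,\dots,x_p$, such that $pf\in J_a+I$ and $f\omega\notin J_a+I$ for all $\omega$.
\end{Pro}
\begin{proof}
First let $a=m+1=(p-1)^2$.
For odd $n$, let $M(n)$ be the component of $A_K/J_a$ that is multilinear in $x_1,\dots,x_p,y_1,\dots,y_n$.
Let $D(n)$ be the corresponding component of $D$, in which we keep the elements whose parity equals the parity of their degree in $h$.
It is a subcomplex.
The group $G$ acts on $D(n)$ by permuting the variables $x_l$ and the $p$ tensor factors simultaneously.

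Right multiplication by $-\frac12[y_{n+1},y_{n+2}]$, or by its image under $\iota$, defines maps from $n$ to $n+2$ for $M$, $N/F^a$ and $C$.
On $\gr N$ it induces multiplication by $\bar y_{n+1}\bar y_{n+2}$, which we use as the corresponding map for $D$.
These maps commute with $G$ and with the differentials.
Denote the direct limits by $M_\infty$, $C_\infty$, $D_\infty$.

By~\eqref{hat}, the rule $q\mapsto\widehat{\mu(q)}\in F^m/F^{m+1}$ gives an equivariant chain map $D_\infty\to C_\infty$.
The homomorphism $\iota$ embeds $M(n)$ in $N^0/F^a$ and gives a chain map $M_\infty\to C_\infty$.
By Proposition~\ref{Pacyc}, the inclusion $H^0(D_\infty)\to D_\infty$ is a quasi-isomorphism, and the map $H^0(D_\infty)\to C_\infty$ factors equivariantly through $M_\infty$.
Therefore the induced map in hyperhomology factors as
\begin{equation}\label{factor}
\HH_0(G,D_\infty)\longrightarrow (M_\infty)_G\longrightarrow\HH_0(G,C_\infty).
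\end{equation}

Consider
$$
c_n=\bar y_1\cdots\bar y_n\,\{x_1,h^i\}\otimes\dots\otimes\{x_p,h^i\}.
$$
Since $n$ and $m$ are odd, $c_n$ belongs to $D(n)^m$.
It is a cycle because it has the top degree.
It is $G$-invariant because the elements $\{x_l,h^i\}$ are even.
Also, $c_n$ is mapped to $c_{n+2}$.
So these elements define a homomorphism $H_m(G,K)\to\HH_0(G,D_\infty)$.

We claim that the composite $H_m(G,K)\to\HH_0(G,C(n))$ is injective for every $n$.
The image of $c_n$ in $C(n)^m$ is the element of Lemma~\ref{Lproj} plus a multiple of $u$.
Hence $H_m(G,K)\to H_m(G,C(n)^m)$ is injective.
Let $C'$ be the quotient of $C(n)$ by its top term. There is an exact sequence
$$
\HH_1(G,C')\longrightarrow H_m(G,C(n)^m)\longrightarrow\HH_0(G,C(n)).
$$
The complex $C'$ consists of projective modules in homological degrees $\le0$, so $\HH_1(G,C')=0$.
This proves the claim.

Homology commutes with direct limits.
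By~\eqref{Hm} and~\eqref{factor}, the module $(M_\infty)_G$ contains an element of order $p$.
A representative of it, taken for sufficiently large $n$, is the required polynomial $f$.

Now suppose that $f$ has the required properties for $a$. For new variables $v,v',s,s'$ put
\begin{equation}\label{theta}
\theta=[v,v'][s,s']+[v,s][v',s'] .
\end{equation}
It is well known that $\theta\in T^{(3)}$; see~\cite[Section~6]{AE}.
Hence $pf\theta\in J_{a+1}+I$.
Assume that $f\theta\omega\in J_{a+1}+I$.
Apply the operation of Lemma~\ref{Lextract} with $v_l=v$ and $r=v'$, and then set $v=1$.
This commutes with $G$, maps $J_{a+1}$ into $J_a$, and takes $f\theta\omega$ to $f[s,s']\omega$.
We get a contradiction, so $f\theta$ has the required properties for $a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tp}]
Write $k=2a+1$ or $k=2a+2$. Then $a\ge(p-1)^2$.
Take $f$ from Proposition~\ref{Ptors}, and let $\omega$ be a product of $a$ commutators of new variables.
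Let $g$ be obtained from $f\omega$ by setting $x_1=\dots=x_p=x$.

This substitution maps the multilinear component of $A_K$ onto the component containing $g$, and its kernel is the corresponding part of $I$.
The ideal $T_K^{(2a+1)}$ is spanned by the elements $w[w_1,\dots,w_{2a+1}]w'$ formed from words.
So its component containing the multidegree of $g$ is the image of its multilinear component.
Since $T_K^{(2a+1)}\subseteq J_a$ and $f\omega\notin J_a+I$, we conclude that $g\notin T_K^{(2a+1)}$.
In particular, $g\notin T_K^{(k)}$.

On the other hand, $pf$ is congruent modulo $I$ to a multilinear $f'\in J_a$.
By Proposition~\ref{Psat} and Claim~1 of Theorem~\ref{TDK},
$$
f'\omega\in T_\Q^{(2a+1)}T_\Q^{(2)}\subseteq T_\Q^{(2a+2)} .
$$
Hence $g\in T_\Q^{(k)}$.
Thus $g$ is a non-zero torsion element of $(A/T^{(k)})\otimes\Z_{(p)}$, and the theorem follows.
\end{proof}

\section{Torsion of order three}\label{S3}
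It remains to prove Theorems~\ref{T3} and~\ref{Tprod}.
We use the Poisson algebras $R_a$ of Example~2.

\begin{Lemma}\label{LR}
The algebra $R_a$ satisfies $\{x_1,\dots,x_{2a+2}\}\equiv0$.
\end{Lemma}
\begin{proof}
Give the monomials $z^j\xi$, $z^j$, $z^jt\xi$, $z^jt$ of $Q$ the weights $1,2,2,3$, respectively.
Since $t^2=0$, we have
$$
\{z^j\xi,Q\}\subseteq\F_3[z]+tQ,\qquad \{z^j,Q\}+\{z^jt\xi,Q\}\subseteq\F_3[z]t,\qquad \{z^jt,Q\}=0 .
$$
So a bracket with any element of $Q$ raises the weight by at least one.
Multiplication by any element of $Q$ lowers it by at most one.
Give $\varepsilon$ weight $2$, and give weight $0$ to $\alpha$, $\beta$ and $E$.
By~\eqref{tensor}, a bracket with any element of $R_a$ raises the weight by at least one.
All weights in $R_a$ lie between $1$ and $2a+1$.
\end{proof}

In the computations below, each substituted element containing $\xi$ is multiplied by its own generator of $E$.
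We omit these generators from the notation.

\begin{proof}[Proof of Theorem~\ref{Tprod}]
By Theorem~\ref{TDK}, the order divides $3$.
Write $m=2j+3$ and $n=2j'+2$, and put $a=j+j'+1$.
Then $m+n-1=2a+2$. Substitute
$$
x_1,y_1\mapsto\xi\otimes\alpha,\qquad x_4,x_6,\dots,x_{m-1},\ y_3,y_5,\dots,y_{n-1}\mapsto\xi\otimes\beta,
$$
and send all other variables to $\xi\otimes1$.
By~\eqref{tensor}, $\{x_1,x_2,x_3\}$ becomes $\pm t\otimes\alpha$.
Each further pair of brackets multiplies the result by $\pm z\otimes\varepsilon$.
Similarly, $\{y_1,y_2\}$ becomes $\pm z\otimes\alpha$, and modulo $t$ each further pair of brackets multiplies it by $\pm z\otimes\varepsilon$.
Hence the product of the two Poisson commutators becomes
$$
\pm z^{a}t\otimes\varepsilon^{a-1}\alpha^2\ne0 .
$$
By Lemmas~\ref{Llead} and~\ref{LR}, the product does not belong to $T^{(m+n-1)}$.
\end{proof}

For a permutation $(a,b,c,d,e)$ of $(1,\dots,5)$, put
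\begin{align*}
\phi(ab;c)&=\sgn(abcde)\,[x_a,x_b,x_c][x_d,x_e],\\
\psi(a;b,c)&=\phi(ad;c)-\phi(ad;b)+\phi(ae;c)-\phi(ae;b)-\phi(de;c)+\phi(de;b).
\end{align*}
These polynomials do not depend on the order of $d$ and $e$. Define
$$
f_5=2\phi(12;3)-\psi(1;2,3)-\psi(2;1,3).
$$

\begin{Lemma}\label{Lf5}
Over $\Q$, we have $f_5\in J_2$.
\end{Lemma}
\begin{proof}
By~\eqref{prod}, the symbol of $[x_a,x_b,x_c][x_d,x_e]\in J_1$ is
$$
4\big(\{\bar x_a\bar x_b,x_c\}+\partial\{x_a,x_b\}\,\bar x_c\big)\bar x_d\bar x_e .
$$
Put $g_{ba}=\sgn(abcde)\{\bar x_a,x_b\}\bar x_c\bar x_d\bar x_e$; this depends only on $a$ and $b$.
Then the symbol of $\phi(ab;c)$ is $4(g_{ab}+g_{ba}-g_{ca}-g_{cb})$.
Hence the symbol of $\psi(a;b,c)$ is $8(g_{ba}-g_{ca})$, and the symbol of $f_5$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For even $k$, apply Theorem~\ref{Tprod} with $m=3$ and $n=k-2$.

Let $k=2a+3$ with $a\ge1$. Consider
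$$
g=f_5\,[x_6,x_7]\,\theta_1\cdots\theta_{a-1}\in A^{(k-1)},
$$
where the $\theta_j$ are copies of~\eqref{theta} in new variables.
By Lemma~\ref{Lf5} and Proposition~\ref{Psat}, $f_5[x_6,x_7]\in T_\Q^{(5)}$.
By Theorem~\ref{TDK}, $g\in T_\Q^{(k)}$.
So $g$ has finite order modulo $T^{(k)}$.

Evaluate the class of $g$ in $A^{(k-1)}/A^{(k)}$ on $R_a$ as follows.
Send $x_1,\dots,x_7$ to $\xi\otimes1$. In each $\theta_j$, substitute
$$
v\mapsto1\otimes\alpha,\qquad v'\mapsto1\otimes\beta,\qquad s,s'\mapsto\xi\otimes1 .
$$
Because of the signs in their definition and the anticommuting generators of $E$, all the polynomials $\phi$ take the same value $\pm zt\otimes 1$.
So the polynomials $\psi$ vanish, and $f_5$ becomes $\pm2zt\otimes1$.
Each $\theta_j$ becomes $\pm z\otimes\varepsilon\alpha$.
The total value is
$$
\pm2z^{a+1}t\otimes(\varepsilon\alpha)^{a-1}\ne0 .
$$
By Lemmas~\ref{Llead} and~\ref{LR}, the order of $g$ modulo $T^{(k)}$ is divisible by $3$.
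A suitable multiple of $g$ has order $3$.
For $k=5$, its degree is $7$.
\end{proof}

\end{document}
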